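\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand\dd{\,\mathrm{d}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}

\begin{document}
\title{An elementary classification of short quasirandom-forcing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grzesik, I{\v l}kovi\v{c}, Kielak and Kr\'a{\v l} proved that odd cycles never force quasirandomness of tournaments,
and they determined the orientations of cycles of length at most ten that do.
We give a short proof of this classification that can be checked by hand.
Its only analytic tool is the Cauchy--Schwarz inequality.
The classification takes the form of a rule on the number of sources, with nine exceptions.
\end{abstract}

\section{Introduction}
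\label{sec:intro}

A large combinatorial object is called quasirandom if its small substructures are as frequent as in a random object.
The theory goes back to R\"odl~\cite{Rod86}, Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89} for graphs,
and to Chung and Graham~\cite{ChuG91} for tournaments.
For oriented graphs $H$ and $G$, let $t(H,G)$ be the proportion of maps $V(H)\to V(G)$ that are homomorphisms,
and let $\|H\|$ be the number of edges of $H$.
A sequence $(G_n)$ of tournaments with growing orders is \emph{quasirandom} if $t(H,G_n)\to 2^{-\|H\|}$ for every $H$.
We call $H$ \emph{quasirandom-forcing} if this convergence for $H$ alone already implies quasirandomness.
The quasirandom-forcing tournaments were determined in~\cite{BucLSS21,CorPS19,CorR17,Han23}.

Grzesik, Kr\'a{\v l}, Lov\'asz and Volec~\cite{GKLV} showed that
the quasirandom-forcing directed cycles are those of length $2$ modulo $4$.
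Arbitrary orientations were then studied by Grzesik, I{\v l}kovi\v{c}, Kielak and Kr\'a{\v l}~\cite{GIKK},
who ruled out all odd cycles and classified the orientations of cycles of length $4$, $6$, $8$ and $10$.
Their proof uses the spectral theorem and a sharp eigenvalue bound from~\cite{GKLV}.
It tabulates $74$ orientations, develops five sufficient conditions,
and treats four orientations that escape these conditions one by one.
Later work has dealt with oriented paths~\cite{CCN,CL,HMNTW},
cycles in nearly quasirandom tournaments~\cite{HMNTW} and directed cycles~\cite{FH};
we know of no other proof of the classification.

We give a shorter and elementary proof.
Let $C$ be an orientation of a cycle of even length $\ell$ with $s$ sources.
Set $\gamma=1$ if the numbers of forward and backward edges are congruent modulo four, and $\gamma=-1$ otherwise.
We prove the classification in the following form (Theorem~\ref{thm:main}):
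\emph{for $\ell\le 10$, apart from nine listed exceptions, $C$ is quasirandom-forcing if and only if $\gamma(4s-\ell)\ge 0$.}
Odd cycles of all lengths are covered by Theorem~\ref{thm:odd}.

We keep two ingredients of~\cite{GIKK}, and we include their proofs.
One is the expansion of the density around the random tournament.
The other is the approach to negative results through regular examples, small perturbations and continuity.
The simplification is in the positive results, which form the bulk of~\cite{GIKK}, and it has two sources.
First, we write the coefficients of the expansion in terms of signs of vertices.
This reveals two symmetries, one pairing terms of the expansion and one pairing orientations of the ten-cycle.
Second, we bound each term from both sides, so that the positive terms help to offset the negative ones.
After this, no eigenvalue bound or spectral decomposition is needed.
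Lengths four and six require no enumeration, length eight requires a list of eight orientations,
and length ten a list of thirteen pairs.
A single estimate covers $20$ of the $21$ quasirandom-forcing orientations of length ten.

Section~\ref{sec:prelim} contains the inequalities that we use, and Section~\ref{sec:general} the expansion.
Section~\ref{sec:negative} gives the obstructions to forcing.
The classification is proved in Section~\ref{sec:specific}, and Section~\ref{sec:concl} comments on longer cycles.

\section{Preliminaries}
\label{sec:prelim}

By a \emph{kernel} we mean a bounded measurable real function on $[0,1]^2$, and $\equiv$ denotes equality almost everywhere.
A kernel $A$ is \emph{admissible} if $A(x,y)=-A(y,x)$ and $|A(x,y)|\le 1$ for all $x,y$.
The kernels $W=(1+A)/2$ with $A$ admissible are called \emph{tournamentons}, and we set
\[t(H,W)=\int_{[0,1]^{V(H)}}\prod_{vw\in E(H)}W(x_v,x_w)\dd x_{V(H)}.\]
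Tournamentons are exactly the limits of sequences of tournaments, see~\cite{GKLV,Tho18}.
Like~\cite{GIKK}, we work with the resulting standard form of the definition:
$H$ is quasirandom-forcing if and only if $t(H,W)=2^{-\|H\|}$ holds for no tournamenton $W\not\equiv 1/2$.

A kernel $A$ acts on $L_2[0,1]$ by $(Af)(x)=\int A(x,y)f(y)\dd y$, and $A^k$ is the kernel of the $k$-th power of this operator.
The norm $\|\cdot\|_2$ is the $L_2$-norm, both on $[0,1]$ and on $[0,1]^2$.
For an antisymmetric kernel $A$, we have $\langle f,Ag\rangle=-\langle Af,g\rangle$, and we define
\[m_k=\|A^k\one\|_2^2\qquad(k\ge 0),\]
where $\one$ is the constant function one.
In the notation of~\cite{GIKK}, $m_k=4^kt(Q_{2k},A/2)$; our normalization is that of~\cite{CL}.

\subsection{Properties of antisymmetric kernels}

The next lemma contains all the analysis needed for the classification.
Its statements are standard or known; in particular, (iii), the case $k=1$ of (i) and a sharper form of (ii) appear in~\cite{GIKK}.

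\begin{lemma}
\label{lm:m}
The following holds for every admissible kernel $A$ and every $k\ge 1$.
\begin{itemize}
\item[(i)] $m_k^2\le m_{k-1}m_{k+1}$. In particular, $m_1^2\le m_2$ and $m_k-m_{k+1}\le m_{k-1}/4$.
\item[(ii)] $m_{k+1}\le m_k/2$.
\item[(iii)] $m_1\le 1/3$.
\item[(iv)] If $A\not\equiv 0$, then $\|A^k\|_2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply the Cauchy--Schwarz inequality to $m_k=-\langle A^{k-1}\one,A^{k+1}\one\rangle$.
The two consequences follow from $m_0=1$ and $\sqrt{ab}\le a/4+b$.

(ii) The functions $f=A^k\one$ and $g=Af$ are orthogonal.
As $\|A\|_2\le 1$, the Cauchy--Schwarz inequality on $[0,1]^2$ gives
\begin{equation}
2\|g\|_2^2=\int_{[0,1]^2}A(x,y)\bigl(g(x)f(y)-f(x)g(y)\bigr)\dd x\dd y\le\sqrt2\,\|f\|_2\|g\|_2.
\label{eq:wedge}
\end{equation}

(iii) For $a,b,c\in[-1,1]$, we have
\[2(1+ab+bc+ca)=(1+a)(1+b)(1+c)+(1-a)(1-b)(1-c)\ge 0.\]
Substitute $a=A(x,y)$, $b=A(y,z)$, $c=A(z,x)$ and integrate.
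Each of $ab$, $bc$ and $ca$ has integral $\langle\one,A^2\one\rangle=-m_1$, so $1-3m_1\ge 0$.

(iv) If $A^2f=0$, then $\|Af\|_2^2=-\langle f,A^2f\rangle=0$. By induction, $A^kf=0$ implies $Af=0$.
\end{proof}

\section{General analysis}
\label{sec:general}

Let $C$ be an orientation of the cycle with vertex set $\ZZ_\ell$.
Set $\varepsilon_v=1$ if the edge between $v$ and $v+1$ points to $v+1$, and $\varepsilon_v=-1$ otherwise.
The \emph{sign} of a vertex $v$ is $\sigma_v=-\varepsilon_{v-1}\varepsilon_v$.
So sources and sinks have sign $+1$ and all other vertices have sign $-1$.
If $\ell=2n$, the number $\gamma$ from Section~\ref{sec:intro} satisfies
\begin{equation}
\gamma=(-1)^n\prod_{v}\varepsilon_v=\sigma_0\sigma_2\cdots\sigma_{\ell-2}=\sigma_1\sigma_3\cdots\sigma_{\ell-1}.
\label{eq:gamma}
\end{equation}

For a tournamenton $W=(1+A)/2$, we expand the product in
\[2^\ell t(C,W)=\int_{[0,1]^\ell}\prod_{v\in\ZZ_\ell}\bigl(1+\varepsilon_vA(x_v,x_{v+1})\bigr)\dd x_0\cdots\dd x_{\ell-1}.\]
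There is one term for each set of edges, and the empty set gives $1$.
\begin{itemize}
\item A non-empty proper subset consists of vertex-disjoint paths, and its term is a product over these paths.
Note that $\langle\one,A^j\one\rangle$ is zero for odd $j$ and is $(-1)^km_k$ for $j=2k$.
Hence a path with an odd number of edges gives the factor zero,
and the path with $2k$ edges from $v-1$ to $v+2k-1$ gives the factor $\sigma_v\sigma_{v+2}\cdots\sigma_{v+2k-2}\,m_k$.
\item The set of all edges gives $\prod_v\varepsilon_v\cdot\int A^\ell(x,x)\dd x$.
Since $A^j(y,x)=(-1)^jA^j(x,y)$, this is zero for odd $\ell$ and is $\gamma\|A^n\|_2^2$ for $\ell=2n$.
\end{itemize}
For $\ell=2n$, we can therefore write
\begin{equation}
\Phi_C(A):=\gamma\bigl(2^\ell t(C,W)-1\bigr)=F_C+\|A^n\|_2^2,
\label{eq:Phi}
\end{equation}
where $F_C$ is a polynomial in $m_1,\ldots,m_{n-1}$ without a constant term.
By Lemma~\ref{lm:m}(iv), \emph{if $F_C\ge 0$ for all admissible kernels, then $C$ is quasirandom-forcing.}

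Let $a_{ij\ldots}$ be the coefficient of $m_im_j\cdots$ in $F_C$, and let
\[S_{ij\ldots}=\sum_{v\in\ZZ_\ell}\sigma_{v+i}\sigma_{v+j}\cdots.\]
If $C$ has $s$ sources, then $a_1=\gamma S_0=\gamma(4s-\ell)$, and $a_2=\gamma S_{02}$ for $\ell\ge 6$.
By \eqref{eq:gamma}, the product of the signs of $k$ consecutive vertices of one parity
is $\gamma$ times the product of the signs of the other $n-k$ vertices of that parity.
This is our first symmetry:
\begin{equation}
a_{n-k}=\gamma a_k\qquad(0<k<n).
\label{eq:sym}
\end{equation}
A path with $2k$ edges occupies $2k+1$ vertices, so few families of paths fit in a short cycle. We obtain
\begin{align*}
\ell=4:\quad F_C&=a_1m_1,\\
\ell=6:\quad F_C&=a_1(m_1+\gamma m_2)+a_{11}m_1^2,\\
\ell=8:\quad F_C&=a_1(m_1+\gamma m_3)+a_2m_2+a_{11}m_1^2+a_{12}m_1m_2,\\
\ell=10:\quad F_C&=a_1(m_1+\gamma m_4)+a_2(m_2+\gamma m_3)+a_{11}m_1^2+a_{12}m_1m_2\\
&\qquad+a_{111}m_1^3+a_{13}m_1m_3+a_{22}m_2^2.
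\end{align*}
The remaining coefficients are read off from the possible positions of the paths.
For $\ell=6$, we have $a_{11}=\gamma S_{03}/2$.
For $\ell=8$, we have $a_{11}=\gamma(S_{03}+S_{04}/2)$ and $a_{12}=\gamma S_{025}$.
For $\ell=10$,
\begin{equation}
\begin{gathered}
a_{11}=\gamma(S_{03}+S_{04}+S_{05}/2),\qquad a_{12}=\gamma(S_{025}+S_{026}+S_{027}),\\
a_{111}=\gamma S_{036},\qquad a_{13}=\gamma S_{0247}=S_{012},\qquad a_{22}=\gamma S_{0257}/2.
\end{gathered}
\label{eq:coef}
\end{equation}

\section{Negative results}
\label{sec:negative}

All our examples come from one family.
Split $[0,1]$ into intervals $I_1$, $I_2$, $I_3$ of lengths $1/4$, $1/2$, $1/4$.
Let $A_\theta$ be the antisymmetric kernel equal to $1$ on $I_1\times I_2$ and $I_2\times I_3$,
to $\theta$ on $I_1\times I_3$, and to $0$ on each $I_i\times I_i$.
Up to scaling and reordering the parts, $A_{-1}$ is the kernel $U_4$ of~\cite{GIKK};
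similar examples with three parts are used for paths in~\cite{HMNTW}.

On the normalized indicator functions of the intervals,
$A_\theta$ acts as the antisymmetric $3\times 3$ matrix with entries $1/\sqrt8$, $\theta/4$, $1/\sqrt8$ above the diagonal.
Hence $A_\theta^3=-\rho A_\theta$, where $\rho$ is the sum of the squares of these entries.
Also, $A_\theta\one$ takes the values $(2+\theta)/4$, $0$, $-(2+\theta)/4$.
It follows that $A_\theta$ satisfies, for all $k\ge 1$,
\begin{equation}
m_k=\mu\rho^{k-1}\quad\mbox{and}\quad\|A_\theta^k\|_2^2=2\rho^k,
\qquad\mbox{where }\ \mu=\frac{(2+\theta)^2}{32},\quad\rho=\frac{4+\theta^2}{16}.
\label{eq:theta}
\end{equation}
In particular, $R=A_{-2}/2$ is a non-zero admissible kernel with $m_k=0$ for all $k\ge 1$.

\begin{theorem}[\cite{GIKK}]
\label{thm:odd}
If $\ell$ is odd, then no orientation $C$ of the cycle of length $\ell$ is quasirandom-forcing.
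\end{theorem}

\begin{proof}
For $W=(1+R)/2$, only the empty set contributes to the expansion in Section~\ref{sec:general}, so $t(C,W)=2^{-\ell}$.
\end{proof}

\begin{lemma}
\label{lm:neg}
An orientation $C$ of a cycle of even length $\ell$ is not quasirandom-forcing
if $\Phi_C(A)<0$ for some admissible kernel $A$.
Such a kernel exists if $a_1<0$, and also if $\ell\ge 6$, $a_1=0$ and $a_2+a_{11}<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $\Phi_C$ is positive at every non-zero admissible multiple of $R$.
So $A$ is not a multiple of $R$, and the segment from $A$ to $R$ consists of non-zero admissible kernels.
By continuity, $\Phi_C$ vanishes at one of them.

For the second claim, take $A=\delta A_2$ with small $\delta>0$.
By \eqref{eq:theta}, $m_k=(\delta^2/2)^k$.
Thus $\Phi_C(A)=a_1\delta^2/2+O(\delta^4)$, and for $\ell\ge 6$ the next term is $(a_2+a_{11})\delta^4/4$.
\end{proof}

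\section{Classification of orientations}
\label{sec:specific}

The sources and sinks cut a non-cyclic orientation into directed paths.
Its \emph{type} is the cyclic sequence of their lengths, taken up to rotation and reflection and written as a string of digits.
The type determines the orientation up to isomorphism and reversal of all edges, and so it determines $\Phi_C$.
A type $abcd$ is given by the two unordered pairs $\{a,c\}$ and $\{b,d\}$,
whose sums are the numbers of edges in the two directions.
This makes the lists below easy to generate.

\begin{theorem}[\cite{GIKK}]
\label{thm:main}
Let $C$ be an orientation of a cycle of length $\ell\in\{4,6,8,10\}$ with $s$ sources.
Then $C$ is quasirandom-forcing if and only if $\gamma(4s-\ell)\ge 0$ and $C$ has none of the types
\[5111,\quad 4121,\quad 3131,\quad 3311,\quad 511111,\quad 412111,\quad 313111,\quad 312121,\quad 311311.\]
\end{theorem}

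Up to isomorphism and reversal of all edges, this gives $3$, $4$, $9$ and $21$ quasirandom-forcing orientations
of the four lengths, as in the tables of~\cite{GIKK}.

\begin{proof}
By Lemma~\ref{lm:neg}, we may assume that $a_1=\gamma(4s-\ell)\ge 0$.
We show that Lemma~\ref{lm:neg} applies to the nine listed types,
and that in all other cases $F_C\ge 0$ for every admissible kernel.
All estimates on the numbers $m_k$ come from Lemma~\ref{lm:m}.

\medskip\noindent\emph{Lengths four and six.}
If $\ell=4$, then $F_C=a_1m_1\ge 0$.
If $\ell=6$, then $a_1\ge 2$ and $|a_{11}|\le 3$, so $F_C\ge m_1-3m_1^2\ge 0$.

\medskip\noindent\emph{Length eight.}
Suppose that $a_1>0$. Then $a_1\ge 4$, and at most two vertices have sign $-\gamma$.
They occur in at most four of the eight terms of $S_{0j}$, so $S_{0j}\ge 0$ for all $j$.
If $\gamma=1$, this gives $a_2\ge 0$ and $a_{11}\ge 0$.
If $\gamma=-1$, then $a_2=0$ by \eqref{eq:sym}.
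Moreover, the signs are not all equal by \eqref{eq:gamma}, so $S_0=-4$ and
\[16=S_0^2=8+2S_{01}+2S_{02}+2S_{03}+S_{04}\ge 8-2a_{11}.\]
In both cases $a_2\ge 0$ and $a_{11}\ge -4$. Since $|a_{12}|\le 8$, we get
\[F_C\ge 3m_1-4m_1^2-8m_1m_2\ge 3m_1-8m_1^2\ge 0.\]

If $a_1=0$, then $s=2$, and $C$ has one of the eight types in Table~\ref{tab:8}.
The first four have $a_2+a_{11}<0$, so Lemma~\ref{lm:neg} applies.
For the other four, $F_C$ equals $4m_1^2$, $0$, $0$ and $8m_2-4m_1^2$, each of which is non-negative.

\begin{table}[ht]
\[\begin{array}{|c|rrrr|rrrr|}
\hline
\mbox{type} & 5111 & 4121 & 3131 & 3311 & 4211 & 3221 & 3212 & 2222\\
\hline
\gamma & 1 & 1 & 1 & 1 & -1 & -1 & 1 & 1\\
a_2    & 0 & -4 & -8 & -4 & 0 & 0 & 0 & 8\\
a_{11} & -8 & 0 & 4 & 0 & 4 & 0 & 0 & -4\\
a_{12} & 0 & -4 & 0 & 4 & 0 & 0 & 0 & 0\\
\hline
\end{array}\]
\caption{The orientations of length eight with two sources.}
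\label{tab:8}
\end{table}

\medskip\noindent\emph{Length ten.}
Here we use the second symmetry.
Reversing every second edge changes the signs of all vertices, and it changes $\gamma$.
It therefore preserves $a_1$, $a_{12}$, $a_{111}$ and negates $a_2$, $a_{11}$, $a_{13}$, $a_{22}$.
So the orientations with $a_1\ge 0$ come in pairs.
The member with $\gamma=-1$ has at most two sources, and its edges split between the two directions as $10+0$, $8+2$ or $6+4$.
This leaves the thirteen pairs in Table~\ref{tab:10}.

In each row, $D$ is the set of sources and sinks of the member with $\gamma=-1$.
The coefficients shown are those of the member with $\gamma=1$, whose vertices of sign $-1$ form the set $D$.
They are obtained from \eqref{eq:coef}.
For example, $D=\{0,1,3,4\}$ gives
\[S_0=S_{03}=S_{0257}=2,\quad S_{02}=S_{04}=S_{025}=S_{026}=S_{027}=-2,\quad S_{036}=S_{012}=-S_{05}=6.\]

\begin{table}[t]
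\footnotesize
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.2}
\[\begin{array}{|cc|c|rrrrrrr|ll|}
\hline
\multicolumn{2}{|c|}{\mbox{type}} & & \multicolumn{7}{c|}{\mbox{coefficients for }\gamma=1} & \multicolumn{2}{c|}{P_C(u)}\\
\gamma=-1 & \gamma=1 & D & a_1 & a_2 & a_{11} & a_{12} & a_{111} & a_{13} & a_{22} & \gamma=-1 & \gamma=1\\
\hline
\mbox{cyclic} & 11\cdots1 & \emptyset & 10 & 10 & 25 & 30 & 10 & 10 & 5 & 25-115u+160u^2 & 35+120u+160u^2\\
82 & 22111111 & 02 & 6 & 6 & 5 & 6 & -2 & 2 & 1 & 15-23u+16u^2 & 21+32u+16u^2\\
64 & 21121111 & 04 & 6 & 2 & 9 & 2 & 2 & -2 & -3 & 19-36u+16u^2 & 21+35u+16u^2\\
\hline
7111 & 511111 & 0123 & 2 & 2 & -11 & -10 & -6 & 2 & 1 & 5+21u-24u^2 & \mbox{exception}\\
6121 & 331111 & 0134 & 2 & -2 & -3 & -6 & 6 & 6 & 1 & 7-3u+24u^2 & \mbox{see \eqref{eq:last}}\\
5131 & 313111 & 0145 & 2 & -6 & 1 & -2 & 2 & 2 & 1 & 7+u+8u^2 & \mbox{exception}\\
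4141 & 311311 & 0156 & 2 & -6 & 1 & 6 & -6 & 2 & 5 & 7+u & \mbox{exception}\\
\hline
5311 & 412111 & 0125 & 2 & -2 & -3 & -6 & -2 & -2 & -3 & 7+4u-8u^2 & \mbox{exception}\\
5212 & 321112 & 0235 & 2 & 2 & -3 & -2 & 2 & 2 & -3 & 5+6u+8u^2 & 7-15u+8u^2\\
4321 & 321211 & 0136 & 2 & -2 & 1 & 2 & -2 & -2 & 1 & 7-u & 1+2u\\
4222 & 222211 & 0246 & 2 & 6 & -3 & 2 & -2 & -2 & 1 & 1+11u & 7-2u\\
3331 & 312121 & 0369 & 2 & -6 & 5 & -2 & 2 & -6 & 1 & 7-13u+8u^2 & \mbox{exception}\\
3232 & 221221 & 0257 & 2 & 2 & 1 & -2 & 2 & -6 & 5 & 5-13u+8u^2 & 7-2u+8u^2\\
\hline
\end{array}\]
\caption{The orientations of length ten with $a_1\ge 0$.
For $\gamma=-1$, negate $a_2$, $a_{11}$, $a_{13}$ and $a_{22}$.}
\label{tab:10}
\end{table}

Put $u=m_1\in[0,1/3]$. By Lemma~\ref{lm:m},
\begin{gather*}
m_1+\gamma m_4\ge\frac{7u}{8},\qquad \frac{u^2}{2}\le m_2+\gamma m_3\le\frac{(2+\gamma)u}{4},\\
u^3\le m_1m_2\le\frac{u^2}{2},\qquad 0\le m_2^2\le m_1m_3\le\frac{u^2}{4}.
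\end{gather*}
In $F_C$, use the lower bound where the coefficient is positive and the upper bound where it is negative.
With $a^+=\max\{a,0\}$ and $a^-=\min\{a,0\}$, this gives $4F_C\ge uP_C(u)$, where
\[P_C(u)=\tfrac72a_1+(2+\gamma)a_2^-+\bigl(2a_2^++4a_{11}+2a_{12}^-+a_{13}^-+a_{22}^-\bigr)u+4\bigl(a_{12}^++a_{111}\bigr)u^2.\]
The twenty polynomials $P_C$ in Table~\ref{tab:10} are positive on $[0,1/3]$.
Indeed, $25-115u+160u^2$ has negative discriminant,
and in each of the others the constant term outweighs the negative term, if there is one, even at $u=1/3$.

Six orientations remain, all with $\gamma=1$.
For the type $331111$, the inequality $m_k-m_{k+1}\le m_{k-1}/4$ gives
\begin{align}
F_C&=2u-2m_2-2(m_3-m_4)-3u^2-6u(m_2-m_3)+6u^3+m_2^2\notag\\
&\ge 2u-\tfrac92u^2+6u^3-\tfrac52m_2+m_2^2\ \ge\ \tfrac14u(1-3u)(3-8u)\ \ge\ 0.\label{eq:last}
\end{align}
In the second inequality we replaced $m_2$ by its upper bound $u/2$, as $z^2-5z/2$ decreases on $[0,1]$.

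The other five are the listed exceptions. By \eqref{eq:Phi} and \eqref{eq:theta}, for $\theta=\pm1$ we have
\[\frac{\Phi_C(A_\theta)}{\mu}=2(1+\rho^3)+a_2(\rho+\rho^2)+\mu\bigl(a_{11}+a_{12}\rho+(a_{13}+a_{22})\rho^2\bigr)+a_{111}\mu^2+\frac{2\rho^5}{\mu},\]
where $\rho=5/16$.
For $\theta=1$, we have $\mu=9/32$, and the values for $511111$ and $412111$ round to $-1.46$ and $-0.40$.
For $\theta=-1$, we have $\mu=1/32$, and the values for $313111$, $312121$ and $311311$ round to $-0.19$, $-0.09$ and $-0.10$.
So Lemma~\ref{lm:neg} applies to all five.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Our proof still ends with a finite check, and some such check seems hard to avoid.
The types $331111$ and $412111$ have the same $\gamma$, $a_1$, $a_2$, $a_{11}$ and $a_{12}$,
yet only the first is quasirandom-forcing.

The five sufficient conditions of~\cite{GIKK}, which we did not need, apply to cycles of any even length.
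They can be recovered by sharpening the last step of \eqref{eq:wedge}.
Let $\|f\|_2=1$ and $Af\ne 0$, put $g=Af/\|Af\|_2$, and write $f=r\cos\varphi$ and $g=r\sin\varphi$ with $r\ge 0$.
The Fourier series of $|\sin z|$ converges absolutely, its constant term is $2/\pi$, and its other coefficients are non-positive.
Hence
\[2\|Af\|_2\le\int_{[0,1]^2}r(x)r(y)\,|\sin(\varphi(x)-\varphi(y))|\dd x\dd y
\le\frac2\pi\left(\int_0^1r(x)\dd x\right)^2\le\frac4\pi.\]
So Lemma~\ref{lm:m}(ii) holds with $4/\pi^2$ in place of $1/2$, which is the bound taken from~\cite{GKLV} in~\cite{GIKK}.
Each of the five conditions ensures that $F_C\ge 0$
once its negative terms are bounded by multiples of $m_1$, $m_1^2$ or $m_2$ using this form of the lemma.

Finally, for every orientation that we showed not to be quasirandom-forcing,
the proof yields a witness that is a step function with three parts.
We do not know whether three parts always suffice.

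\begin{problem}
Let $C$ be an orientation of a cycle that is not quasirandom-forcing.
Is there always a tournamenton $W\not\equiv 1/2$ with $t(C,W)=2^{-\|C\|}$ that is a step function with three parts?
\end{problem}

\end{document}
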